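\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Bounded symplectomorphisms and invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Conjugation by a symplectomorphism is an isometry of Hofer's metric. The bounded isometry conjecture of Lalonde and Polterovich \cite{LP} predicts that, among the symplectomorphisms isotopic to the identity, only the Hamiltonian ones give isometries with bounded displacement. We prove it for closed aspherical K\"ahler manifolds satisfying a weak hyperbolicity condition, in particular for all compact quotients of the complex ball (Theorem \ref{thm-hyp}). On an arbitrary closed K\"ahler manifold we prove it up to a discrete group of fluxes (Theorem \ref{thm-kah}). This settles, for all K\"ahler manifolds, Han's conjecture \cite{Han1} that Hofer's metric has no bi-invariant extension. We do not settle either conjecture for general symplectic manifolds; Section \ref{sec-disc} compares our results with earlier ones.

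A related setting appears in \cite{P}. There one takes sets which can be separated by a symplectic isotopy but not by a Hamiltonian one, and obtains invariant measures with large rotation vectors by averaging closed $1$-forms along a flow. Our criterion for unboundedness runs in the opposite direction. It starts with a hypersurface all of whose invariant measures rotate the same way (Section \ref{sec-1}). Averaging turns it into a rigid set which a symplectic flow displaces (Section \ref{sec-walls}), and this handles small fluxes.

Large fluxes are treated in the last section, by comparing the ergodic sums of a closed form with the action of long commutators.

\section{From invariant measures to unbounded symplectomorphisms}\label{sec-1}

Let $(M^{2n},\omega)$ be a closed connected symplectic manifold. A closed $1$-form $\alpha$ defines a vector field $X_\alpha$ by $i_{X_\alpha}\omega=-\alpha$, and we write $X_H$ for $X_{dH}$. Note that $\alpha(X_\beta)=-\beta(X_\alpha)$. The \emph{flux} of the isotopy generated by closed forms $\alpha_t$, $t\in[0,1]$, is $\int_0^1[\alpha_t]\,dt\in H^1(M,\R)$. The endpoints of two isotopies with the same flux differ by an element of $\Ham(M)$, see \cite{MS}.

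The Hofer norm $\|\phi\|$ of $\phi\in\Ham(M)$ is the infimum of $\int_0^1(\max H_t-\min H_t)\,dt$ over the Hamiltonians generating $\phi$. Denote the corresponding bi-invariant distance by $d$. For $f$ in the identity component $\Symp_0(M)$ of the symplectomorphism group put
$$r(f):=\sup_{\phi\in\Ham(M)} d(f^{-1}\phi f,\phi)\;.$$
One calls $f$ \emph{bounded} if $r(f)<\infty$. We have $r(fg)\le r(f)+r(g)$ and $r(f^{-1})=r(f)$, while $r(f)\le 2\|f\|$ for Hamiltonian $f$. Hence there is a subgroup
$$\mathcal B\subset H^1(M,\R)$$
such that an isotopy has a bounded endpoint exactly when its flux lies in $\mathcal B$. The \emph{bounded isometry conjecture} says that every bounded $f\in\Symp_0(M)$ is Hamiltonian.

Fix a Riemannian metric on $M$. Let $\Phi(L)$ be the supremum of $|\int_D\omega|$ over all discs $D\to M$ with boundary of length at most $L$. We call $M$ \emph{subquadratic} if $\omega$ and $c_1$ vanish on $\pi_2(M)$ and $\Phi(L)=o(L^2)$ as $L\to\infty$. This property does not depend on the metric, and it passes to finite covers.

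\begin{thm}\label{thm-hyp}
If $(M,\omega)$ is a subquadratic closed K\"ahler manifold, then $\mathcal B=0$. In particular, every bounded element of $\Symp_0(M)$ is Hamiltonian.
\end{thm}

\begin{thm}\label{thm-kah}
For every closed K\"ahler manifold $(M,\omega)$ the group $\mathcal B$ is discrete. Consequently, if $H^1(M,\R)\neq0$, Hofer's metric does not extend to a bi-invariant metric on $\Symp_0(M)$.
\end{thm}

\begin{exam}\label{exam-hyp}
If $\pi_2(M)=0$ and $\pi_1(M)$ is word-hyperbolic, then $\Phi(L)=O(L)$ by the linear isoperimetric inequality. Thus Theorem \ref{thm-hyp} covers all closed K\"ahler manifolds of negative sectional curvature. Among them are the compact quotients of the complex ball, and such quotients with $H^1\ne0$ exist in every dimension \cite{Kaz}.

More generally, $\Phi(L)=O(L)$ whenever the lift of $\omega$ to the universal cover has a bounded primitive, that is, when $M$ is K\"ahler hyperbolic in the sense of Gromov \cite{Gr}. So the theorem also covers products of the manifolds above, and smooth complete intersections in such products.
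\end{exam}

Both theorems come from a dynamical criterion which makes sense on any symplectic manifold. Let $\Sigma\subset M$ be a non-empty closed hypersurface, and let $F\in C^\infty(M)$ vanish on $\Sigma$ with $dF\ne0$ along $\Sigma$. The flow of $X_F$ preserves $\Sigma$. Each of its invariant probability measures $\mu$ on $\Sigma$ has a rotation vector $\rho(\mu)\in H_1(M,\R)$, given by
$$\langle[\alpha],\rho(\mu)\rangle=\int_\Sigma\alpha(X_F)\,d\mu\;,$$
see \cite{Schw}.

\begin{defn}
The hypersurface $\Sigma$ is a \emph{wall} for a class $a\in H^1(M,\R)$ if $F$ can be chosen so that $\langle a,\rho(\mu)\rangle>0$ for all such $\mu$.
\end{defn}

\begin{thm}\label{thm-wall}
Let $M$ be a closed symplectic manifold, and let $a\in H^1(M,\R)$ have a wall.
\begin{itemize}
\item[(i)] For all sufficiently small $s\neq0$ we have $sa\notin\mathcal B$.
\item[(ii)] If $M$ is subquadratic, then $a\notin\mathcal B$.
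\end{itemize}
\end{thm}

On a K\"ahler manifold every non-zero class has a wall (Proposition \ref{prop-kah}). Theorem \ref{thm-hyp} therefore follows from part (ii), which is proved in Section \ref{sec-long}. Part (i) and Theorem \ref{thm-kah} are proved in Section \ref{sec-walls}.

\section{Walls vs.\ Lagrangian submanifolds}\label{sec-disc}

Lalonde and Polterovich \cite{LP} proved their conjecture for closed surfaces and for products of surfaces of positive genus. Lalonde and Pestieau \cite{LPe} allowed an extra factor with $H^1=0$. Han \cite{Han2} treated the Kodaira--Thurston manifold and linear forms on the $4$-torus, and further examples appear in \cite{CP}. To our knowledge, the conjecture was known only for such special families.

The basic criterion of \cite{LP} says that $f$ is unbounded if it displaces a $\pi_1$-injective closed Lagrangian submanifold carrying a metric of non-positive curvature. In \cite{Han1} Han conjectured that Hofer's metric never extends bi-invariantly to $\Symp_0(M)$ when $\Symp_0(M)\neq\Ham(M)$, and verified this in the presence of suitable Lagrangian submanifolds.

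Such submanifolds need not exist. For instance, in a $4$-manifold with word-hyperbolic fundamental group, a closed orientable $\pi_1$-injective Lagrangian surface is not a torus. It has non-zero self-intersection, so no isotopy displaces it. Walls take over the role of these Lagrangians, and Hodge theory supplies them in every direction.

One may ask whether a wall alone forces $a\notin\mathcal B$. It does not.

\begin{exam}
On the torus $\R^2/\Z^2$ with the form $dp\wedge dq$, the circle $\{p=0\}$ is a wall for $a=[dq]$. The flow of $X_{dq}$ translates the coordinate $p$ with unit speed. Its time one map is the identity, so $a\in\mathcal B$. Here $\Phi(L)$ grows exactly quadratically. Thus the exponent $2$ in Theorem \ref{thm-wall}(ii) is sharp, and the discrete group in Theorem \ref{thm-kah} can be non-zero.
\end{exam}

For K\"ahler manifolds which are not subquadratic, such as ample hypersurfaces in abelian varieties of large dimension, we do not know whether $\mathcal B$ consists only of fluxes of loops. Without the K\"ahler assumption we do not know when walls exist. See, however, Remark \ref{rem-pairing}.

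\section{Walls and their rigidity}\label{sec-walls}

We begin with the averaging argument of \cite[Section 3]{P}, applied on a hypersurface. The underlying duality goes back to Schwartzman \cite{Schw} and Sullivan \cite{Sul}.

\begin{prop}\label{prop-av}
A hypersurface $\Sigma$ is a wall for $a$ if and only if $a$ contains a closed form $\alpha$ with $X_\alpha$ transverse to $\Sigma$. In this case $\Sigma$, co-oriented by $X_\alpha$, has a non-zero class in $H_{2n-1}(M,\R)$.
\end{prop}

\begin{proof}
Suppose that $\Sigma$ is a wall. Let $\phi_t$ be the flow of $X_F$, pick a closed form $\alpha_0$ in the class $a$, and put
$$\alpha_T:=\frac1T\int_0^T\phi_t^*\alpha_0\,dt\;.$$
This is a closed form in the class $a$. The value $\alpha_T(X_F)(x)$ is the average of $\alpha_0(X_F)$ over the orbit segment of length $T$ starting at $x$.

Assume that this value is non-positive at points $x_i\in\Sigma$ for times $T_i\to\infty$. The uniform measures on the corresponding segments have a weak limit point $\mu$. It is invariant and satisfies $\langle a,\rho(\mu)\rangle\le0$, a contradiction. Hence for large $T$ we have $dF(X_{\alpha_T})=-\alpha_T(X_F)<0$ on $\Sigma$.

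Conversely, if $X_\alpha$ is transverse to $\Sigma$, choose $F$ with $dF(X_\alpha)<0$ on $\Sigma$. Then $\alpha(X_F)>0$ on $\Sigma$, so $\Sigma$ is a wall. Finally, the closed form $i_{X_\alpha}\omega^n$ restricts to a volume form on $\Sigma$, which gives the last assertion.
\end{proof}

\begin{prop}\label{prop-kah}
Let $M$ be a closed K\"ahler manifold and $\alpha\ne0$ a harmonic $1$-form. Then $X_\alpha$ is transverse to some non-empty closed hypersurface. In particular, every non-zero class has a wall.
\end{prop}

\begin{proof}
The form $\alpha$ is the real part of a holomorphic $1$-form. Hence $\beta_0:=-\alpha\circ J$ is closed, and the common zero set $Z$ of $\alpha$ and $\beta_0$ is an analytic set. We have $\beta_0(X_\alpha)=\omega(X_\alpha,JX_\alpha)>0$ off $Z$.

An analytic set is locally connected by piecewise smooth arcs. So near each point of $Z$ the form $\beta_0$ has a unique primitive vanishing on $Z$. These primitives glue, and $\beta_0$ is exact on a neighbourhood $U$ of $Z$. (If $Z$ is empty, take $U=\emptyset$.)

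We now perturb as in \cite{Ti}, keeping the form fixed near $Z$. The kernel $V$ of $H^1(M,\R)\to H^1(U,\R)$ is a rational subspace containing $[\beta_0]$. It is spanned by the classes of closed forms $\gamma_1,\dots,\gamma_m$ which vanish near $Z$. Choose small $\epsilon_i$ so that $\beta:=\beta_0+\sum\epsilon_i\gamma_i$ has a rational class. Then $\beta=0$ on $Z$, and still $\beta(X_\alpha)>0$ off $Z$.

A positive multiple of $\beta$ equals $d\theta$ for a non-constant map $\theta:M\to\R/\Z$. Any non-empty regular level of $\theta$ misses $Z$, and is therefore transverse to $X_\alpha$.
\end{proof}

\medskip\noindent
{\bf Input from Floer theory.} Let $W$ be a closed connected symplectic manifold and $\Lambda$ the Novikov field over $\Q$. The even part $QH$ of the quantum cohomology of $W$ is a finite-dimensional commutative $\Lambda$-algebra. We allow Hamiltonians $H$ on $W\times[0,1]$ to be piecewise smooth in time. We write $\langle H\rangle$ for the mean value of $H$, and $H\#K$ for the Hamiltonian of the product of two paths. The spectral invariants $c(x,H)$, $0\neq x\in QH$, have the following properties, see \cite{Sch,EP,McD,FOOO}.
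\begin{itemize}
\item[(S1)] $\int_0^1\min(H_t-K_t)\,dt\le c(x,H)-c(x,K)\le\int_0^1\max(H_t-K_t)\,dt$.
\item[(S2)] $c(x,H)-\langle H\rangle$ depends only on the class of the path in the universal cover of $\Ham(W)$, and $c(x,H\circ g)=c(x,H)$ for $g\in\Symp_0(W)$.
\item[(S3)] $c(xy,H\#K)\le c(x,H)+c(y,K)$ and $c(x+y,H)\le\max(c(x,H),c(y,H))$.
\item[(S4)] $\nu(x):=c(x,0)$ is the logarithm of a non-Archimedean norm on $QH$, with $\nu(1)=0$. If $L$ generates a loop and $\langle L\rangle=0$, there is an invertible $S\in QH$ (the Seidel element) with $c(x,L^{\#k})=\nu(S^kx)$ for all $k\in\Z$.
\item[(S5)] Let $\omega$ and $c_1$ vanish on $\pi_2(W)$. Then $c(1,H)$ is the action $\int_0^1H_t(\gamma(t))\,dt-\int_D\omega$ of a contractible closed orbit $\gamma=\partial D$, and $c(1,H)-\langle H\rangle$ depends only on the time one map \cite{Sch}.
\end{itemize}
For an idempotent $e$ and $F\in C^\infty(W)$ put $\zeta_e(F):=\lim_{k\to\infty}c(e,kF)/k$. A compact set $K$ is \emph{heavy} if $\zeta_1(F)\ge\min_KF$ for all $F$, see \cite{EP}.

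We also use the relative symplectic cohomology $SH(K)$ of compact sets $K\subset W$, with coefficients in $\Lambda$.
\begin{itemize}
\item[(R1)] $SH(\emptyset)=0$ and $SH(W)\cong H^*(W,\Lambda)$. Sets related by a symplectomorphism of $W$ have isomorphic $SH$. If $K,K'$ are preimages of closed sets under one smooth map from $W$ to a circle, there is a Mayer--Vietoris exact triangle relating $SH(K\cup K')$, $SH(K)\oplus SH(K')$ and $SH(K\cap K')$ \cite{Var}.
\item[(R2)] If $SH(K)\ne0$, then $K$ is heavy \cite{MSV}.
\end{itemize}
In full generality these facts rest on virtual techniques. Theorem \ref{thm-hyp} needs them only in the symplectically aspherical case.

\medskip
Let $\Sigma\subset M$ be a co-oriented closed hypersurface with a non-zero real homology class. Collapsing the complement of a collar gives a map $\theta:M\to\R/\Z$ with $\theta^{-1}(0)=\Sigma$ and $[d\theta]\ne0$. Consider the cyclic covers
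$$M_q:=\{(x,y)\in M\times\R/q\Z\;:\;\theta(x)=y \bmod 1\}\;.$$
They are connected for all large primes $q$.

The orbits of a Hamiltonian loop in $M$ all have the same $\theta$-winding number. This number vanishes, because $\int_M d\theta(X_H)\,\omega^n=0$ for every $H$. So loops lift to loops, and lifting is a homomorphism $\Ham(M)\to\Ham(M_q)$ which does not increase the Hofer norm. We denote functions, forms and isotopies on $M$ and their lifts by the same letters.

\begin{prop}\label{prop-heavy}
For every sufficiently large prime $q$, the preimage of $\Sigma$ in $M_q$ is heavy.
\end{prop}

\begin{proof}
Put $\Sigma_j:=\{y=j\}$ and $K_j:=\{j\le y\le j+1\}$ for $j\in\Z/q\Z$. If $\bigcup\Sigma_j$ is not heavy, then $SH(\bigcup\Sigma_j)=0$ by (R2). By (R1), applied to disjoint sets, every union of some of the $\Sigma_j$ then has vanishing $SH$. Gluing the sets $K_j$ one at a time and using (R1) again, we get
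$$H^*(M_q,\Lambda)\cong\bigoplus_jSH(K_j)\;.$$
Deck transformations permute the $K_j$ transitively. Hence $q$ divides the total Betti number of $M_q$.

On the other hand, this Betti number equals $\sum_{z^q=1}B(z)$. Here $B(z)$ is the total dimension of the cohomology of $M$ with coefficients in the rank one local system with holonomy $z^{\int d\theta}$. In each degree the dimension is upper semicontinuous in $z$, and it is constant off a finite subset of $\C^*$. In degree zero its generic value is $0$. So the generic value $B'$ of $B(z)$ is smaller than $B(1)$.

For a large prime $q$ all non-trivial $q$-th roots of unity are generic. The Betti number is then $B(1)+(q-1)B'$, which is not divisible by $q$ once $q>B(1)$. This is a contradiction.
\end{proof}

Cyclic covers were used to study non-separating contact hypersurfaces in \cite{ABW}, and the Mayer--Vietoris property was used to find rigid fibers in \cite{Var,DGPZ}. The next result is a counterpart, for hypersurfaces, of the Lagrangian criterion of \cite{LP}.

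\begin{thm}\label{thm-disp}
Let $\Sigma$ be a co-oriented closed hypersurface with a non-zero real homology class in a closed symplectic manifold $M$. Every $f\in\Symp_0(M)$ with $f(\Sigma)\cap\Sigma=\emptyset$ is unbounded.
\end{thm}

\begin{proof}
Choose $P,Q:M\to[0,1]$ such that $Q=1$ on $\Sigma$, $P=1$ on $\supp Q$, and the supports of $P$ and $P\circ f$ are disjoint. Put $F:=P-P\circ f$, and let $\phi^t_H$ denote the flow of a function $H$. Then
$$d(f^{-1}\phi_P^tf,\phi_P^t)=\|\phi_F^t\|\;.$$
We show that the right-hand side is at least $2t$ for all $t>0$.

Work on a cover $W=M_q$ given by Proposition \ref{prop-heavy}, so that $\zeta_1(Q)\ge1$. Write the unit of $QH$ as a sum of idempotents $e_i$ with local algebras $e_iQH$. By (S3), one of them, say $e$, has $\zeta_e(Q)\ge1$. The isotopy from the identity to $f$ lifts to $W$, so $\zeta_e(Q\circ f)\ge1$ by (S2). Since $F\ge2Q-1$ and $-F\ge2Q\circ f-1$, property (S1) yields
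\begin{equation}\label{eq-two}
\zeta_e(F)\ge1,\qquad\zeta_e(-F)\ge1\;.
\end{equation}

Let $K$ be any Hamiltonian on $M$ with $\langle K\rangle=0$ which generates $\phi_F^t$. Note that $\langle F\rangle=0$ as well. On $W$, the path of $K$ is homotopic to the path of $tF$ times a loop. Let $S$ be the Seidel element of this loop, and put
$$z_\pm:=\lim_{k\to\infty}\nu(eS^{\pm k})/k\;.$$
These are the logarithms of the spectral radii of multiplication by $S^{\pm1}$ on $eQH$. That algebra is local, so the characteristic polynomial of multiplication by $S$ is a power of an irreducible one. As $\Lambda$ is complete, all its roots have the same absolute value. Therefore $z_++z_-=0$.

Loops are central in the universal cover of $\Ham(W)$. Applying (S1)--(S4) to the $k$-th iterates and letting $k\to\infty$, we obtain
$$t\,\zeta_e(F)\le\int_0^1\max K_s\,ds+z_-\;,\qquad t\,\zeta_e(-F)\le-\int_0^1\min K_s\,ds+z_+\;.$$
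Adding these inequalities and using \eqref{eq-two} gives $\|\phi_F^t\|\ge2t$.
\end{proof}

\medskip\noindent
{\bf Proof of Theorem \ref{thm-wall}(i):} Take $\alpha$ from Proposition \ref{prop-av}. For small $s\ne0$ the time $s$ map of $X_\alpha$ displaces the wall. It is unbounded by Theorem \ref{thm-disp}. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{thm-kah}:} Identify $H^1(M,\R)$ with the Euclidean space of harmonic forms. Let $\alpha_0$ be a unit vector, and take a hypersurface $\Sigma$ transverse to $X_{\alpha_0}$ by Proposition \ref{prop-kah}. There is $s_0>0$ such that, for all $\alpha$ near $\alpha_0$ and all $0<s<s_0$, the time $s$ map of $X_\alpha$ displaces $\Sigma$. Theorem \ref{thm-disp} shows that $s[\alpha]\notin\mathcal B$. Since the unit sphere is compact, $0$ is isolated in $\mathcal B$.

If $d$ extends to a bi-invariant metric on $\Symp_0(M)$, then $r(f)\le2d(\mathrm{id},f)$ for all $f$. Hence $\mathcal B=H^1(M,\R)$, and this space must vanish. \qed

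\section{Long commutators}\label{sec-long}

For large times a flow may bring a wall back to itself, and Theorem \ref{thm-disp} no longer applies. Instead we count how often the orbits cross the wall.

Let $\alpha,\beta$ be closed $1$-forms on a closed connected symplectic manifold $W$. Denote the flows of $X_\alpha$ and $X_\beta$ by $f_s$ and $w_t$. Consider the ergodic integral
$$u_s:=\int_0^s\beta(X_\alpha)\circ f_\sigma\,d\sigma\;.$$
It satisfies $f_s^*\beta=\beta+du_s$ and $\langle u_s\rangle=s\langle u_1\rangle$. The flow of $X_{f_s^*\beta}$ is $f_s^{-1}w_tf_s$. Hence, for fixed $s$, the path of commutators
$$t\mapsto k_{s,t}:=w_t^{-1}f_s^{-1}w_tf_s$$
is generated by the Hamiltonian $u_s\circ w_t$. In particular, $k_{\lambda,\lambda}$ is the time one map of
$$K^\lambda_t:=\lambda\,u_\lambda\circ w_{\lambda t}\;,\qquad t\in[0,1]\;.$$
Property (S1) bounds $c(1,K^\lambda)$ by a multiple of $\lambda^2$. On a subquadratic manifold one can do better.

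\begin{prop}\label{prop-sub}
If $W$ is subquadratic, then $c(1,K^\lambda)=o(\lambda^2)$ as $\lambda\to\infty$.
\end{prop}

Individual orbits may well have action of order $\lambda^2$, so (S5) alone does not suffice. We show instead that the action of every orbit is, up to an area term, homogeneous of degree one in $\lambda$. Bounds on actions through the function $\Phi$ appear in \cite{P2}, and the differentiation in Step 4 is familiar from the theory of graph selectors.

\begin{proof}
The proof has four steps.

\medskip\noindent
{\sc Step 1:} On the universal cover $\widetilde W$ write $\omega=d\eta$, $\alpha=dA$ and $\beta=dG$. Equip $\widetilde W\times\R$ with the contact form $\vartheta=dz+\eta$. An isotopy $\phi_t$ of $\widetilde W$ generated by $H_t$ lifts to the flow $\widehat\phi_t$ of the field
$$X_{H_t}+\big(H_t-\eta(X_{H_t})\big)\partial_z\;.$$
This flow preserves $\vartheta$, and the value of $\vartheta$ on its velocity is $H_t$. The increment of $z$ along a trajectory is $\int H_t\,dt-\int\eta$. When the trajectory closes up in $\widetilde W$, this increment is its action.

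Let $\widehat f_s$ and $\widehat w_t$ be the lifts defined by $A$ and $G$, and put
$$\widehat k_{s,t}:=\widehat w_t^{-1}\widehat f_s^{-1}\widehat w_t\widehat f_s\;,\qquad \widehat k_{s,t}(x,z)=(k_{s,t}x,\;z+\mathcal A_{s,t}(x))\;.$$

\medskip\noindent
{\sc Step 2:} For $x\in\widetilde W$ put
$$x_1=f_sx,\qquad x_2=w_tx_1,\qquad x_3=f_s^{-1}x_2,\qquad x_4=w_t^{-1}x_3=k_{s,t}x\;.$$
Let $\Gamma_x$ be the broken path from $x$ to $x_4$ formed by these four flow segments. The function $A$ is constant on the first and third segments, and $G$ is constant on the second and fourth. Adding the four increments of $z$ gives
\begin{equation}\label{eq-action}
\mathcal A_{s,t}(x)=s\big(A(x_1)-A(x_2)\big)+t\big(G(x_1)-G(x_3)\big)-\int_{\Gamma_x}\eta\;.
\end{equation}
All four factors of $\widehat k_{s,t}$ preserve $\vartheta$. So the Leibniz rule yields
\begin{equation}\label{eq-der}
\begin{aligned}
\vartheta\big(\partial_s\widehat k_{s,t}(x,z)\big)&=A(x_1)-A(x_2)\;,\\
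\vartheta\big(\partial_t\widehat k_{s,t}(x,z)\big)&=G(x_1)-G(x_3)\;.
\end{aligned}
\end{equation}
Observe that $G(x_1)-G(x_3)=G(f_sx_3)-G(x_3)=u_s(w_tx_4)$, and that $\widehat k_{s,0}$ is the identity. Thus $t\mapsto\widehat k_{s,t}$ is the lift defined by the Hamiltonian $u_s\circ w_t$. In particular, $\widehat k_{\lambda,\lambda}$ is the time one lift defined by $K^\lambda$.

\medskip\noindent
{\sc Step 3:} Choose functions $F_1,\dots,F_m$ on $W$ whose Hamiltonian fields span every tangent space. Put $h_v:=\phi_{F_1}^{v_1}\cdots\phi_{F_m}^{v_m}$. Near $v=0$ the map $v\mapsto h_v(y)$ is a submersion for every $y$. By the theorems of Sard and Fubini, there is an arbitrarily small $v$ such that $h_vk_{\lambda,\lambda}$ has only non-degenerate fixed points for almost every $\lambda$. The set $\mathcal R$ of these $\lambda$ is open.

Fix such a $v$, so small that $h:=h_v$ is generated by a Hamiltonian $E$ with $|E|\le1$ whose trajectories have length at most $1$. Let $g(\lambda)$ be the spectral invariant $c(1,\cdot)$ of the concatenation of $K^\lambda$ and $E$. By (S1) and (S2), the function $g$ is locally Lipschitz and
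$$|g(\lambda)-c(1,K^\lambda)|\le1\;.$$

\medskip\noindent
{\sc Step 4:} Near a point of $\mathcal R$, the contractible closed orbits of the concatenation form finitely many smooth branches. Let $x(\lambda)\in\widetilde W$ be the initial point on such a branch, and let $\mathcal A(\lambda)$ be its action. Then
$$\widehat h\,\widehat k_{\lambda,\lambda}(x(\lambda),0)=(x(\lambda),\mathcal A(\lambda))\;.$$
Differentiate this identity in $\lambda$ and apply $\vartheta$. The terms $\eta(x'(\lambda))$ on the two sides cancel, and \eqref{eq-der} gives
$$\mathcal A'(\lambda)=A(x_1)-A(x_2)+G(x_1)-G(x_3)\;.$$
Comparing with \eqref{eq-action}, we find that
$$\mathcal A(\lambda)=\lambda\,\mathcal A'(\lambda)+\int_0^1E_t\,dt-\int_\Gamma\eta\;.$$
Here $\Gamma$ is the loop formed by $\Gamma_{x(\lambda)}$ and the trajectory of $E$ which closes it, and $E_t$ is evaluated along that trajectory. The length of $\Gamma$ is at most $C\lambda+1$, where $C=2\max|X_\alpha|+2\max|X_\beta|$. Therefore
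\begin{equation}\label{eq-euler}
|\lambda\,\mathcal A'(\lambda)-\mathcal A(\lambda)|\le1+\Phi(C\lambda+1)\;.
\end{equation}

By (S5), at each $\lambda\in\mathcal R$ the value $g(\lambda)$ is the action on one of the branches. Two Lipschitz functions have equal derivatives almost everywhere on the set where they agree. Hence $g$ satisfies \eqref{eq-euler} for almost every $\lambda$. Dividing by $\lambda^2$ and integrating, we get
$$\Big|\frac{g(T)}{T}-g(1)\Big|\le\int_1^T\frac{1+\Phi(C\lambda+1)}{\lambda^2}\,d\lambda=o(T)\;.$$
Thus $g(T)=o(T^2)$, and the proposition follows.
\end{proof}

\medskip\noindent
{\bf Proof of Theorem \ref{thm-wall}(ii):} Let $\Sigma$ be a wall for $a$. By Proposition \ref{prop-av}, choose $\alpha$ in the class $a$ with $X_\alpha$ transverse to $\Sigma$. Let $f_s$ be its flow, and put $f:=f_1$. Assume, for a contradiction, that $r:=r(f)$ is finite.

\medskip\noindent
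{\sc Step 1:} Choose $0<\epsilon\le1/3$ so that $(x,\sigma)\mapsto f_\sigma x$ embeds $\Sigma\times[-\epsilon,3\epsilon]$ into $M$. Let $P:M\to[0,1]$ be supported in $\{|\sigma|<\epsilon\}$, with $P=1$ on $\Sigma$. Take a smooth non-decreasing function $\chi(\sigma)$ which equals $0$ for $\sigma\le\epsilon$ and $r+1$ for $\sigma\ge2\epsilon$. Let $\beta$ be the closed form $\chi'(\sigma)\,d\sigma$, extended by zero. Define $w_t$, $u_s$, $k_{s,t}$ and $K^\lambda$ as above.

We have $\beta(X_\alpha)\ge0$ everywhere. An orbit of $X_\alpha$ which starts in $\supp P$ traverses the layer $\{\epsilon\le\sigma\le2\epsilon\}$ within time one. Hence $u_1\ge(r+1)P$. The flow $w_t$ is supported in this layer, so it preserves $P$. It follows that
\begin{equation}\label{eq-pos}
u_1\circ w_t\ge(r+1)P\qquad\text{for all }t\;.
\end{equation}

\medskip\noindent
{\sc Step 2:} Take a cover $W=M_q$ in which the preimage of $\Sigma$ is heavy (Proposition \ref{prop-heavy}). It is subquadratic. For a Hamiltonian $H$ on $M$ write $c(H)$ for the invariant $c(1,H)$ computed on $W$.

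By (S5), the number $c(H)-\langle H\rangle$ depends only on the time one map $\phi_H\in\Ham(M)$. Together with (S1) this gives
\begin{equation}\label{eq-lip}
|c(H)-c(K)|\le d(\phi_H,\phi_K)\qquad\text{whenever }\langle H\rangle=\langle K\rangle\;.
\end{equation}
By (S3) and heaviness, $c(tP)\ge\zeta_1(tP)\ge t$ for all $t>0$.

\medskip\noindent
{\sc Step 3:} Fix a positive integer $N$ and put $k:=k_{1,N}$. This diffeomorphism is generated by $N\,u_1\circ w_{Nt}$, $t\in[0,1]$. Let $H^N$ be the concatenation of $N$ copies of this Hamiltonian, rescaled to the time interval $[0,1]$. It generates $k^N$, its mean is $N^2\langle u_1\rangle$, and $H^N\ge(r+1)N^2P$ by \eqref{eq-pos}. Hence, by (S1) and Step 2,
\begin{equation}\label{eq-low}
c(H^N)\ge(r+1)N^2\;.
\end{equation}

\medskip\noindent
{\sc Step 4:} The following product telescopes:
$$k\cdot(f^{-1}kf)\cdots(f^{-(N-1)}kf^{N-1})=w_N^{-1}f^{-N}w_Nf^N=k_{N,N}\;.$$
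Since $k$ is Hamiltonian, $d(f^{-j}kf^j,k)\le jr$. By bi-invariance,
$$d(k_{N,N},k^N)\le r\,N(N-1)/2\;.$$
The Hamiltonian $K^N$ generates $k_{N,N}$, and its mean is also $N^2\langle u_1\rangle$. So \eqref{eq-lip} and \eqref{eq-low} yield
$$c(K^N)\ge(r+1)N^2-rN^2/2\ge N^2$$
for every $N$. This contradicts Proposition \ref{prop-sub}. Thus $f$ is unbounded, and $a\notin\mathcal B$. \qed

\begin{rem}\label{rem-pairing}
Proposition \ref{prop-sub} has a consequence which requires no walls. Let $M$ be subquadratic, and suppose that $\int_M\alpha\wedge\beta\wedge\omega^{n-1}\ne0$ for some closed forms $\alpha,\beta$. Equivalently, $\delta:=\langle\beta(X_\alpha)\rangle\neq0$. Since $\langle K^N\rangle=N^2\delta$, properties (S1) and (S5) give
$$\|k_{N,N}\|\ge|c(1,K^N)-\langle K^N\rangle|=|\delta|N^2+o(N^2)\;.$$
A bi-invariant extension of Hofer's metric would bound the left-hand side by $2N\,d(\mathrm{id},f_1)$. So Han's conjecture holds for such $M$ too, whether or not it is K\"ahler. For surfaces of higher genus, the fact that this pairing obstructs commutativity was established in \cite{KKMM} by means of quasi-morphisms.
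\end{rem}

\end{document}
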